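\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\sig}{\operatorname{sig}}

\begin{document}

\title{The Lanczos potential and the field content of linearized general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lanczos potential has often been proposed as a substitute for the metric perturbation in linearized gravity. We determine all tensor fields that can serve as such a substitute. A given set of fields admits a real, local, Lorentz-invariant free action, of any derivative order, which propagates one graviton and nothing else if and only if it includes a spinor type $(m,n)$ with $m,n\ge2$ and $|m-n|\le2$. The Lanczos potential, of type $(3,1)$, is excluded: there a single graviton always comes with a helicity-0 mode. The first non-metric case is realized by a new two-derivative action for a tensor whose divergence is the Lanczos potential. Apart from finitely many integration constants, its solutions modulo gauge are exactly those of linearized general relativity. Newtonian attraction without a scalar mode requires $m=n\ge2$.
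\end{abstract}

\section{Introduction}

Gravity can be written in many sets of variables, and the choice often decides which problems look tractable. Even for the free field one may ask how much choice there is. Many tensors have a spin-2 part, and one with a geometric meaning is the Lanczos potential $L_{abc}$~\cite{lanczos}. In four dimensions, the Weyl tensor can be expressed locally as~\cite{bam-cav,illge}
\begin{equation}\label{weyl}
C_{abcd}=2L_{ab[c;d]}+2L_{cd[a;b]}-\mbox{traces},
\end{equation}
where
\[
L_{abc}=-L_{bac},\qquad L_{[abc]}=0,\qquad L_{ab}{}^{b}=0 .
\]
We say that a spinor has type $(m,n)$ if it is symmetric in $m$ unprimed and $n$ primed indices. The trace-free metric perturbation has type $(2,2)$, the Lanczos potential $(3,1)\oplus(1,3)$, and the Weyl tensor $(4,0)\oplus(0,4)$.

Novello and Neto~\cite{nov-net} used $L_{abc}$ as a spin-2 field by way of a massless limit. Cartin~\cite{cartin} avoided the limit by starting from
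\begin{equation}\label{cartin}
S_L=\frac1{16}\int C^{abcd}C_{abcd}
\end{equation}
on flat space. He argued that this action is classically equivalent to linearized general relativity, and proposed to build the non-linear theory on it. His later Hamiltonian analysis~\cite{cartin2} found two dynamical spin-2 fields. One was removed by imposing a condition used by Novello and Neves~\cite{nov-nev},
\begin{equation}\label{fierz}
N_{ab}\equiv\partial^c\,{}^*\!L_{c(ab)}=0 .
\end{equation}
Jezierski, Kijowski and Wiatr~\cite{jkw} found that the energy of the Fierz--Lanczos field differs from the usual gravitational energy. Krasnov~\cite{krasnov} and Krasnov and Skvortsov~\cite{kra-skv} obtain both graviton helicities from a field of type $(3,1)$, but their actions are complex. The recent Lanczos formulation of Esp\'in \emph{et al.}~\cite{espin} retains a tetrad. These works leave open whether some other real action for $L_{abc}$, perhaps with higher derivatives or auxiliary fields, gives exactly one graviton.

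Our aim is to settle this question for every tensor field content at once. For the Lanczos potential the answer is no (Proposition~\ref{nogo}). The equivalence sought in~\cite{cartin} does hold if $L_{abc}$ is itself written as a divergence and a different action is used (Propositions~\ref{spectrum} and~\ref{equiv}). These two results lead to a complete classification (Proposition~\ref{class}), and we then give the corresponding classification in the presence of matter (Proposition~\ref{matter}). The method combines the spin decomposition of wave operators~\cite{pvn,psalter} with the counting of modes by commutative algebra, as in~\cite{lya-pio}.

\section{Linear spin-2 fields}

We work on Minkowski space with signature $(+,-,-,-)$. The fields $\phi$ take values in a finite-dimensional real tensor representation $V$ of the connected Lorentz group. Its complexification is a sum of types $(m,n)$ with $m+n$ even. By an \emph{action} we mean
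\[
S=\frac12\int\phi\cdot\KK\phi ,
\]
where the dot is full contraction, and $\KK$ is a real, formally self-adjoint, covariant differential operator with constant coefficients. It may have any finite order, contain mass terms and violate parity. A gauge transformation is $\delta\phi=G\xi$, with arbitrary functions $\xi$ and any constant-coefficient operator $G$ such that $\KK G=0$.

On plane waves of momentum $p$, the operator becomes a matrix $\KK(p)$. For real $p$ we have the Hermitian forms
\[
\langle x,y\rangle=\bar x\cdot y,\qquad K(x,y)=\langle x,\KK(p)y\rangle .
\]
To find the massless modes, we cross the light cone along the line
\[
p_t=\tfrac12(1+t,0,0,1-t),\qquad p_t^2=t .
\]
Nothing is lost by this. The complex Lorentz group is transitive on non-zero null vectors, and the line is transverse to the cone. So near any such vector, $p$ is obtained from $p_t$, with $t=p^2$, by a Lorentz transformation holomorphic in $p$.

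Let $A_\pm,A_3$ and $B_\pm,B_3$ be the angular momentum operators on unprimed and primed indices. The helicity is $J_3=A_3+B_3$. The boost weight is $A_3-B_3$, with conventions such that $p_0$ has weight $1$. The little group of $p_t$ is generated by $J_3$ and
\[
E=A_++tB_+,\qquad F=B_-+tA_-,\qquad [E,F]=2tJ_3 .
\]
This is the In\"on\"u--Wigner contraction~\cite{ino-wig}. For $t>0$, $E$ and $F$ are $\sqrt t$ times the raising and lowering operators in the rest frame of $p_t$. Lorentz invariance therefore gives
\begin{equation}\label{adjoint}
K(Ex,y)=K(x,Fy)
\end{equation}
for $t>0$, and hence for all real $t$, since both sides are polynomials. The Casimir operator
\[
Q=EF+tJ_3(J_3-1)
\]
equals $j(j+1)t$ on spin $j$. For $t\neq0$, the type $(m,n)$ contains each spin from $|m-n|/2$ to $(m+n)/2$ once. Different spins, and different helicities, are orthogonal for $K$.

Let $K_\lambda(t)$ be the matrix of $K$ in a fixed basis of the helicity-$\lambda$ subspace $V_\lambda$. By Rellich's theorem~\cite{kato}, a Hermitian matrix analytic in a real parameter has analytic eigenvalues and an orthonormal basis of analytic eigenvectors. Eigenvalues of $K_\lambda$ that vanish identically belong to gauge transformations. The others have leading terms $c_it^{k_i}$. The case $k_i=1$ is a massless mode, with positive energy if $c_i>0$ and a ghost if $c_i<0$. The case $k_i\ge2$ is a multipole ghost. We define
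\begin{equation}\label{counts}
\nu_\lambda=\sum_ik_i,\qquad
\sigma_\lambda=\sum_{k_i\ {\rm odd}}\operatorname{sgn}c_i
=\tfrac12\bigl[\sig K_\lambda(0^+)-\sig K_\lambda(0^-)\bigr],
\end{equation}
where $\sig$ is the number of positive minus the number of negative eigenvalues. Thus $\nu_\lambda$ counts all massless modes of helicity $\lambda$, and $\sigma_\lambda$ counts them with signs.

Let $\OO$ be the ring of convergent complex power series in $t$. The diagonal form shows that $\nu_\lambda$ is the complex dimension of the torsion submodule of the cokernel of $\KK$ on $\OO\otimes V_\lambda$. Both numbers in (\ref{counts}) are unchanged by analytic changes of basis.

We say that an action has the \emph{Einstein spectrum} if
\[
\nu_{\pm2}=\sigma_{\pm2}=1,\qquad \nu_\lambda=0\quad(\lambda\ne\pm2),
\]
and the rank of $\KK(p)$ is constant on the complex momenta with $p^2\neq0$. The last condition excludes massive modes.

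The following observation makes $\nu_\lambda$ easy to compute. At $t=0$ we have $Q=A_+B_-$. This operator runs through the weight basis of each helicity space of $(m,n)$ in a single chain, starting from the vector $v$ of lowest boost weight. Hence $v,Qv,Q^2v,\dots$ give a basis for small $t$, and the analytic vectors of helicity $\lambda$ form a free module with generator $v$ over
\begin{equation}\label{ring}
\RR_\lambda=\OO[Q]\Big/\prod_j\bigl(Q-j(j+1)t\bigr).
\end{equation}
The product is over the spins $j\geq|\lambda|$ that occur in $(m,n)$.

For example, restrict the Fierz--Pauli action to a trace-free $h_{ab}$. Its eigenvalues on spins $2,1,0$ are $t,0,-t/2$, so $\KK=\frac14(Q-2t)$. The cokernel is $\OO$ for $|\lambda|\le1$ and $\OO/(t)$ for $\lambda=\pm2$, where $\langle\,,\rangle$ is positive. We recover the known fact that this unimodular action has the Einstein spectrum~\cite{unimod}.

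We shall need the same description for
\[
Y_r=(r+2,r)\oplus(r,r+2),\qquad r=1,2,
\]
whose two summands we call its halves. For $t>0$, let $\Sigma$ act on spin $j$ as $(-1)^j$ times the space inversion in the rest frame of $p_t$. It exchanges the halves and commutes with $E,F,J_3$. We call its $+1$ and $-1$ eigenvectors \emph{even} and \emph{odd}. Each spin $1,\dots,r+1$ occurs in $Y_r$ once with each sign, whereas a totally symmetric tensor has only even parts. Put $X=Q\Sigma$.

\begin{lemma}\label{module}
The operator $X$ is analytic at $t=0$ on the helicities $\lambda\ge0$ of $Y_r$. The analytic vectors of helicity $0$ are the sum of an even and an odd copy of $\RR_0$. Those of helicity $1\le\lambda\le r+1$ form a free $\RR_\lambda$-module with a basis $f_1,f_2$ such that
\[
Xf_1=f_2,\qquad Xf_2=Q^2f_1 .
\]
For $a\in\RR_\lambda$ and a constant $b\ne0$, the cokernel of $a+bX$ on this module is $\RR_\lambda/(a^2-b^2Q^2)$.
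\end{lemma}

\begin{proof}
Let $u\in(r+2,r)$ and $\tilde u\in(r,r+2)$ be the vectors of lowest boost weight. They have helicities $-1$ and $+1$, and are annihilated by $A_-$ and $B_+$. The generators in (\ref{ring}) are therefore $Eu$ and $F\tilde u$ for $\lambda=0$, and
\[
f_1=E^{\lambda-1}\tilde u,\qquad f_2=E^{\lambda+1}u
\]
for $\lambda\ge1$.

A rotation through $\pi$ about the $y$-axis acts on helicity $0$ as $(-1)^j$. So on helicity $0$, $\Sigma$ is the reflection $y\to-y$, which is independent of $t$ and preserves boost weight. We may therefore scale $\tilde u$ so that $\Sigma F\tilde u=Eu$. The vectors $Eu\pm F\tilde u$ generate the even and odd parts.

On helicity $1$ we have $Q=EF$, so $X\tilde u=E\Sigma F\tilde u=E^2u$. Applying $E^{\lambda-1}$ gives $Xf_1=f_2$, and $X^2=Q^2$ gives the second relation. In the cokernel of $a+bX$, the relation $af_1+bf_2=0$ eliminates $f_2$. The remaining relation is $(a^2-b^2Q^2)f_1=0$.
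\end{proof}

All explicit actions below are invariant under $y\to-y$, which reverses helicity, so for them it suffices to treat $\lambda\ge0$.

\section{Actions for the Lanczos potential}

We first apply this to (\ref{cartin}).

\begin{prop}\label{two}
The action $S_L$ has $\nu_{\pm2}=2$, $\sigma_{\pm2}=0$ and no other modes. It describes a graviton and a ghost graviton.
\end{prop}

\begin{proof}
The map $L\mapsto C$ is of first order, preserves the halves and commutes with reflections. Its target contains only spin 2. Hence $\KK$ vanishes on spin 1 and is a non-zero multiple of $t$ on spin 2, that is, $\KK=c(Q-2t)$ with $c\neq0$. For $|\lambda|\le1$ the cokernel on each half is $\OO$, which has no torsion.

For $\lambda=2$ we have $Q=6t$, so $K=4ct\langle\,,\rangle$ on a two-dimensional space. Complex conjugation exchanges the halves, so each half is null for $\langle\,,\rangle$. The two eigenvalues therefore have opposite signs.
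\end{proof}

The extra solutions are explicit. With $p_{AA'}=o_A\bar o_{A'}$ and $\iota_A$ independent of $o_A$, take
\[
L_{ABCC'}=\iota_A\iota_B\iota_C\,\bar o_{C'}\,e^{-ip\cdot x},
\]
a polarization familiar from~\cite{krasnov,kra-skv}. This wave is divergence-free and has $C_{abcd}=0$. It is not pure gauge, since it has $|\lambda|=2$. It cannot be the potential of a linearized vacuum metric, because that metric would be flat and its potential pure gauge. So the correspondence in~\cite{cartin} holds for the curvatures, but not for the potentials modulo gauge.

One might hope to remove the ghost by changing the action or by adding other fields. Let us call a type $(m,n)$ \emph{admissible} if
\[
m,n\ge2\qquad\mbox{and}\qquad|m-n|\le2 .
\]
Scalars, vectors, differential forms, Weyl-type tensors, the Lanczos potential with or without its trace, torsion and the spin connection contain no admissible type.

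\begin{prop}\label{nogo}
If $V$ contains no admissible type, then every action for $V$ satisfies
\[
\nu_0\ge|\sigma_2| .
\]
In particular, if there is exactly one mode of helicity $2$, there is a massless mode of helicity $0$. If there are no ghosts, there are at least as many modes of helicity $0$ as of helicity $2$.
\end{prop}

\begin{proof}
For $t\ne0$, let $\Pi(t)$ be the projector of $V_0$ onto spins $j\ge2$, and define the Hermitian form
\[
g(x,y)=K(x,\Pi y)=K(\Pi x,y).
\]
On helicity $0$ we have $F^2E^2=E^2F^2=Q(Q-2t)$. On each spin $j\ge2$ this is a positive multiple of $t^2$. Also, $E^2$ maps $\Pi V_0$ bijectively onto $V_2$. By (\ref{adjoint}) and the orthogonality of different spins,
\begin{equation}\label{samesig}
\sig g(t)=\sig K_2(t)\qquad\mbox{for both signs of }t .
\end{equation}

Next we examine $g$ at $t=0$. We have $\Pi=0$ on types with $m+n\le2$, and $\Pi=1$ on types with $|m-n|\ge4$. The only other types that are not admissible are $(3,1)$ and $(1,3)$, on which
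\[
\Pi=\frac{Q-2t}{4t}=\frac{E^2F^2}{24t^2}=\frac{F^2E^2}{24t^2}.
\]
So $g$ has at most a simple pole, and its residue vanishes if either argument lies in one of the other types.

On $(3,1)$ we have $B_-^2=0$, so $F^2$ is divisible by $t$. If $x$ and $y$ both lie in the sum of the $(3,1)$ components, then
\[
g(x,y)=\frac{K(F^2x,F^2y)}{24t^2}
\]
is regular. The same holds for the $(1,3)$ components, with $E$ in place of $F$. The residue thus only pairs $(3,1)$ with $(1,3)$. Being block off-diagonal, it has signature zero.

Apply Rellich's theorem to $tg$. The eigenvalues of $g$ that have a pole contribute nothing in total to $\sig g$, on either side of $t=0$. Those with a finite non-zero limit contribute equally on the two sides. Let $\gamma_1,\dots,\gamma_d$ be the eigenvalues that vanish at $t=0$ but not identically. Then (\ref{counts}) and (\ref{samesig}) give $|\sigma_2|\le d$.

It remains to show that $d\le\nu_0$. As matrices, $g=K_0\Pi=\Pi^\dagger K_0$. Let $x_i(t)$ be orthonormal analytic eigenvectors for the $\gamma_i$. Then
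\[
x_i=K_0\Pi x_i/\gamma_i,\qquad \Pi^\dagger x_i=x_i .
\]
The first equation shows that a power of $t$ times $x_i$ lies in the image of $K_0$ on analytic vectors. So $x_i$ defines a torsion element of the cokernel.

Suppose that $\sum a_ix_i=K_0y$, with constants $a_i$ and an analytic vector $y$. Applying $\Pi^\dagger$ gives $\sum a_ix_i=gy$, and so $a_i=\gamma_i\,x_i^\dagger y$. Letting $t\to0$ gives $a_i=0$. The $d$ torsion elements are therefore linearly independent, and $d\le\nu_0$.
\end{proof}

The bound is attained by the Lanczos potential alone. Substitute $h_{ab}=\partial^cL_{c(ab)}$ into the Fierz--Pauli action. For $t>0$, the resulting form is positive on the even spin-2 part and vanishes on the rest. Thus $\KK$ is a multiple of $(Q-2t)(Q+X)$.

On the even part of helicity $0$, this is a multiple of $t(Q-2t)$, whose cokernel has one-dimensional torsion. On the odd part it vanishes. For $\lambda=1,2$, Lemma~\ref{module} shows that $Q+X$ reduces to $\operatorname{diag}(1,0)$ over $\RR_\lambda$. So $\KK$ reduces to $\operatorname{diag}(Q-2t,0)$, which gives $\nu_1=0$ and $\nu_2=1$. By positivity for $t>0$, both modes have positive energy. This is the graviton-plus-scalar content found by van Dam, Veltman and Zakharov in the massless limit of massive gravity~\cite{vdvz}. Proposition~\ref{nogo} shows that working at zero mass from the start cannot remove the scalar.

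\section{A prepotential}

The smallest admissible type other than that of the metric is $(4,2)$. It corresponds to a real trace-free tensor with 30 components and the symmetries
\[
\Phi_{abcd}=\Phi_{[ab](cd)},\qquad\Phi_{[abc]d}=0 .
\]
Its divergences
\begin{equation}\label{LM}
L_{abc}=\partial^d\Phi_{abcd},\qquad M_{bcd}=\partial^a\Phi_{a(bcd)}
\end{equation}
are a Lanczos tensor and a totally symmetric trace-free tensor. We define $C_{abcd}$ from this $L_{abc}$ by (\ref{weyl}), and consider
\begin{equation}\label{new}
S_\Phi=\frac12\int\bigl(15\,M^{abc}M_{abc}-2\,L^{abc}L_{abc}\bigr).
\end{equation}
This is not the usual gauge action for a tensor of mixed symmetry~\cite{labastida}, which for this Young shape has no helicity modes in four dimensions.

\begin{prop}\label{spectrum}
The action $S_\Phi$ has the Einstein spectrum. The tensor $C_{abcd}$ is gauge invariant, and maps the plane waves of any non-zero null momentum, modulo gauge, bijectively onto the plane-wave solutions of $\partial^dC_{abcd}=0$.
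\end{prop}

\begin{proof}
\emph{The wave operator.} Take $p=e$, a unit timelike vector. With an auxiliary vector $z$, write $\Phi_{ab}(z)=\Phi_{abcd}z^cz^d$, and similarly $L_{ab}(z)$ and $M(z)$. The algebraic conditions on $\Phi$ say that $\Phi_{ab}(z)$ is a closed, divergence-free two-form in $z$. Apart from a common factor $-i$, (\ref{LM}) becomes
\[
L_{ab}(z)=\tfrac12\,e\cdot\partial_z\Phi_{ab}(z),\qquad M(z)=e^az^b\Phi_{ab}(z).
\]
Put $z_0=e\cdot z$ and $(v\wedge w)_{ab}=v_aw_b-v_bw_a$. Let $s$ be a symmetric trace-free tensor of rank $j$, orthogonal to $e$. The even parts of spin $j$ are
\begin{align*}
j=1:\quad&\Phi=(z_0^2-\tfrac16z^2)\,e\wedge s-\tfrac5{12}z_0\,z\wedge s-\tfrac1{12}(s\cdot z)\,z\wedge e,\\
&L=\tfrac58(z_0e-\tfrac13z)\wedge s,\qquad M=\tfrac12(z_0^2-\tfrac16z^2)\,s\cdot z;\\
j=2:\quad&\Phi=(z_0e-\tfrac14z)\wedge s(z),\qquad L=\tfrac38\,e\wedge s(z),\qquad M=\tfrac34z_0\,s(z,z);\\
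j=3:\quad&\Phi=e\wedge s(z,z),\qquad L=0,\qquad M=s(z,z,z).
\end{align*}
In units of $s\cdot s$, the corresponding values of $(\Phi\cdot\Phi,\,L\cdot L,\,M\cdot M)$ are
\[
(\tfrac56,\tfrac{25}{48},\tfrac5{72}),\qquad(\tfrac34,\tfrac9{32},\tfrac3{16}),\qquad(2,0,1).
\]
In all three cases,
\[
L\cdot L=\frac{12-j(j+1)}{16}\,\Phi\cdot\Phi,\qquad M\cdot M=\frac{j(j+1)}{24}\,\Phi\cdot\Phi .
\]
The Hodge dual on the first pair of indices exchanges even and odd parts and commutes with $\Phi\mapsto L$. So the first formula also holds on the odd parts. There $M=0$, because $M$ is totally symmetric. By homogeneity in $p$,
\begin{equation}\label{evenodd}
\KK=\tfrac34(Q-2t)\ \mbox{ on even parts},\qquad\KK=\tfrac18(Q-12t)\ \mbox{ on odd parts},
\end{equation}
or equivalently $16\KK=7Q-24t+5X$. The gauge directions are thus even spin 1 and odd spin 3. Homogeneity also shows that the rank is constant for $p^2\ne0$.

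\emph{The number of modes.} For $\lambda=0$, (\ref{evenodd}) and Lemma~\ref{module} give the cokernel $\OO\oplus\OO$. For $\lambda\ge1$ we use
\[
(7Q-24t)^2-25Q^2=24(Q-2t)(Q-12t),
\]
so that the cokernel is $\RR_\lambda/\bigl((Q-2t)(Q-12t)\bigr)$. For $\lambda=1$ this is $\OO[Q]/\bigl((Q-2t)(Q-12t)\bigr)$, and for $\lambda=3$ it is $\OO$. Both are free over $\OO$.

For $\lambda=2$, the ring $\RR_2$ has the basis $1,\,Q-12t$, and $Q$ acts on the second element as $6t$. Hence $(Q-2t)(Q-12t)=4t(Q-12t)$, and the cokernel is $\OO\oplus\OO/(t)$. Therefore $\nu_{\pm2}=1$, and all other $\nu_\lambda$ vanish.

\emph{The sign.} The matrix $K_2$ has rank three for $t\neq0$ and rank two at $t=0$. Since $\KK$ is homogeneous of degree two, boost invariance implies that $K_2(0)$ pairs only vectors whose boost weights add up to $-2$. The weights in $V_2$ are $-2,0,0,2$, so $K_2(0)$ is block off-diagonal and has signature zero. Thus $\sigma_2=\sig K_2(t)$ for $t>0$.

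In the rest frame, the sign of $\langle\,,\rangle$ is the eigenvalue $(-1)^j\Sigma$ of the space inversion. On even spin 3, even spin 2 and odd spin 2, these signs are $-,+,-$. By (\ref{evenodd}), the eigenvalues of $\KK$ there are $\frac{15}2t$, $3t$ and $-\frac34t$. Hence $\sigma_2=-1+1+1=1$.

\emph{The curvature.} The tensor $C$ contains only spin 2, so it vanishes on the gauge directions. In helicity 2 we have
\[
16\KK\bigl(5f_2-(7Q-24t)f_1\bigr)=-96t(Q-12t)f_1 .
\]
So $\epsilon=5f_2-7Qf_1$ is a solution at $t=0$. On Weyl tensors $Q=6t$, which vanishes at $t=0$, and therefore
\[
C(\epsilon)=5C(f_2)=5A_+^3\,C(u).
\]
The map $\Phi\mapsto C$ does not vanish at $p_0$ on either half, because $\Phi\mapsto L$ is onto (see the proof of Proposition~\ref{class}) and $L\mapsto C$ is non-zero there. Since $u$ generates $(4,2)$ under $A_+$ and $B_-$, it follows that $C(u)$ is a non-zero vector of helicity $-1$ in $(4,0)$. Thus $C(\epsilon)$ is a non-zero multiple of $o_Ao_Bo_Co_D$, where $p_0=o\bar o$. Reflection gives the other helicity. These two spinors span the plane-wave solutions of $\partial^dC_{abcd}=0$.
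\end{proof}

We now pass from plane waves to arbitrary smooth solutions. As with the cosmological constant of unimodular gravity, a finite number of integration constants appear.

\begin{prop}\label{equiv}
There is a finite set of gauge-invariant linear differential expressions in $\Phi$ which, on every solution of $S_\Phi$, are polynomials in $x$ of bounded degree. Call their coefficients the integration constants. On any convex open set $U$, the map $\Phi\mapsto C_{abcd}$ gives a bijection
\[
\frac{\{\mbox{smooth solutions with vanishing integration constants}\}}{\mbox{gauge}}
\;\longrightarrow\;
\frac{\{\mbox{smooth }h_{ab}\mbox{ with }R_{ab}(h)=0\}}{h_{ab}\sim h_{ab}+\partial_{(a}\xi_{b)}},
\]
under which $C_{abcd}$ is the linearized curvature of $h_{ab}$. The constants vanish for every solution that tends to zero, with its derivatives, at spatial infinity.
\end{prop}

\begin{proof}
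All operators involved are real, so we may complexify and take real parts at the end. Let $\mathcal D$ be the polynomial ring of constant-coefficient operators. Let $\mathcal I$ be the $\mathcal D$-module of gauge-invariant linear differential expressions in $\Phi$, modulo the field equations. It is the torsion submodule of the cokernel of $\KK^T$.

The Ehrenpreis--Malgrange--Palamodov theorem~\cite{palamodov} states that $C^\infty(U)$ is an injective $\mathcal D$-module when $U$ is convex. Apply $\operatorname{Hom}(\,\cdot\,,C^\infty(U))$ to the complex formed by $\KK^T$ and $G^T$, where $G$ generates all gauge transformations. This identifies the solutions modulo gauge with $\operatorname{Hom}(\mathcal I,C^\infty(U))$.

Let $\mathcal I_0\subset\mathcal I$ be the submodule of elements supported at $p=0$. It is finite-dimensional and is annihilated by all derivatives of sufficiently high order. Its elements are therefore polynomials on every solution, and a basis of $\mathcal I_0$ is the required set. If $\Phi$ and its derivatives tend to zero at spatial infinity, then so do these polynomials and all their derivatives, and hence they vanish. The solutions with vanishing constants, modulo gauge, are $\operatorname{Hom}(\mathcal I/\mathcal I_0,C^\infty(U))$.

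Where $p^2\ne0$, the rank of $\KK$ is constant and $\mathcal I$ vanishes. Near a non-zero null vector, Proposition~\ref{spectrum} shows that $\KK$ is holomorphically equivalent to
\[
\operatorname{diag}(1,\dots,1,p^2,p^2,0,\dots,0).
\]
Away from the origin, $\mathcal I$ is thus a rank-two vector bundle on the cone, with fibers dual to the plane waves modulo gauge. By the same proposition, the components of $C_{abcd}$ generate each fiber, while those of $\partial^dC_{abcd}$ vanish in each fiber and so lie in $\mathcal I_0$.

Let $\mathcal W$ be the module generated by the components of a Weyl tensor, subject to $\partial^dC_{abcd}=0$. It is annihilated by $p^2$, and it too is a rank-two bundle on the cone away from the origin. We have obtained a map
\begin{equation}\label{iso}
\mathcal W\longrightarrow\mathcal I/\mathcal I_0
\end{equation}
whose kernel and cokernel are supported at $p=0$.

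Each half of $\mathcal W$ is the cokernel of a complex $0\to\mathcal D^3\to\mathcal D^8\to\mathcal D^5$. Its maps come from the equation $\partial^{AA'}\psi_{ABCD}=0$ and the identity $\partial^B_{A'}\partial^{AA'}\psi_{ABCD}=0$. Their ranks $5$ and $3$ add up to $8$. The first drops rank only on the cone, of codimension one, and the second only at the origin, of codimension four. The Buchsbaum--Eisenbud criterion~\cite[Theorem 20.9]{eisenbud}, which requires codimensions at least one and two, shows that the complex is a free resolution.

By the Auslander--Buchsbaum formula~\cite[Theorem 19.9]{eisenbud}, $\mathcal W$ then has depth at least $4-2=2$ at the origin. This means that $\operatorname{Hom}(\mathcal N,\mathcal W)=\operatorname{Ext}^1(\mathcal N,\mathcal W)=0$ for every finitely generated module $\mathcal N$ supported there. So (\ref{iso}) is injective, and its cokernel splits off as a submodule of $\mathcal I/\mathcal I_0$. That submodule is zero by the definition of $\mathcal I_0$. Hence (\ref{iso}) is an isomorphism.

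The solutions in question therefore correspond bijectively to the Weyl tensors on $U$ with $\partial^dC_{abcd}=0$. On a convex set, these are exactly the curvatures of linearized vacuum metrics, and the curvature determines $h_{ab}$ up to gauge~\cite[Section 5.7]{pen-rin}.
\end{proof}

Condition (\ref{fierz}) now arises from the field equations. The symmetric tensor $N_{ab}$ involves only the odd parts of $\Phi$ of spins 1 and 2, so it is gauge invariant. It is of second order in derivatives and $\epsilon$ has boost weight $0$. So $N(\epsilon)$ would have helicity 2 and boost weight 2, and $(2,2)$ contains no such vector. Thus $N_{ab}$ vanishes on the plane waves and lies in $\mathcal I_0$. It is zero on every solution that decays at spatial infinity.

We can now state the classification.

\begin{prop}\label{class}
A real tensor representation $V$ carries an action with the Einstein spectrum if and only if it contains a type $(m,n)$ with $m,n\ge2$ and $|m-n|\le2$.
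\end{prop}

\begin{proof}
Necessity is Proposition~\ref{nogo}. For sufficiency, the types $(2,2)$ and $(4,2)\oplus(2,4)$ are covered by the unimodular action and by $S_\Phi$. Every other admissible type reduces to one of these by repeated use of the divergence $(m+1,n+1)\to(m,n)$.

Regard symmetric spinors as polynomials in $\zeta^A$ and $\bar\zeta^{A'}$. The transpose of the divergence is multiplication by $p_{AA'}\zeta^A\bar\zeta^{A'}$, which is injective for $p\neq0$. So the divergence is onto at every non-zero momentum. Substituting it into an action therefore changes each $K_\lambda$, up to an analytic change of basis, only by a block of zeros. It also preserves the rank at every $p\ne0$. Finally, give any remaining fields in $V$ the algebraic action $\frac12\int\phi\cdot\phi$, which has no modes.
\end{proof}

\section{Coupling to matter}

Let a conserved symmetric tensor $T^{ab}$ couple to the fields through
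\[
S_{int}=\int T^{ab}H_{ab}(\phi),
\]
where $H$ is any real covariant linear differential operator with constant coefficients. After an integration by parts, the coupling in~\cite{cartin} has this form, with $H_{ab}$ proportional to $\partial^cL_{c(ab)}$. For the field equations to be solvable, the source $\rho=H^\dagger T$ must lie in the image of $\KK(p)$ for generic $p$. We call such a coupling consistent. The exchange amplitude
\[
\mathcal A(T)=\langle\rho,\KK^{-1}\rho\rangle
\]
is then well defined. In general relativity it is proportional to
\begin{equation}\label{einstein-amp}
\frac{\bar T^{ab}T_{ab}-\frac12|T^a{}_a|^2}{p^2},
\end{equation}
and the pole gives Newton's law.

\begin{prop}\label{matter}
If $V$ contains a type $(n,n)$ with $n\ge2$, it carries an action with the Einstein spectrum and a consistent coupling with amplitude (\ref{einstein-amp}). If it contains no such type, then for every action with $\nu_0=0$ and every consistent coupling, $\mathcal A$ has no pole at $p^2=0$.
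\end{prop}

\begin{proof}
For the first statement, take the unimodular action with $H_{ab}=h_{ab}$. A conserved tensor has a spin-2 part and a transverse spin-0 part. The trace-free projection of the latter carries one quarter of its squared norm. The eigenvalues $t$ and $-t/2$ therefore give the weights $1/t$ and $-1/(2t)$ to the two parts, which is (\ref{einstein-amp}). For $n>2$, substitute a repeated divergence for $h_{ab}$. This map is onto, so the amplitude is unchanged.

For the second statement, consider conserved sources analytic in $t$. Different helicities do not mix. Since $\nu_0=0$, the eigenvalues of $K_0$ that are not identically zero stay non-zero at $t=0$. So $\mathcal A$ is bounded in helicity $0$, and it is $O(t^2)$ there whenever $\rho=O(t)$.

The conserved sources of helicities $2$ and $1$ are the multiples of a constant transverse tensor $T_2$ and of $FT_2$. The form $\mathcal A$ is Lorentz invariant, so it obeys the analogue of (\ref{adjoint}). Hence
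\begin{equation}\label{ladder}
\mathcal A(FT_2)=4t\,\mathcal A(T_2),\qquad\mathcal A(F^2T_2)=24t^2\mathcal A(T_2).
\end{equation}
At $t=0$, the helicity-0 tensor $F^2T_2$ is a multiple of $p_0^ap_0^b$.

Now $p^ap^bH_{ab}(\phi)$ is a scalar, and polynomials in $p$ contain only the types $(n,n)$. By hypothesis, this scalar can therefore involve only the scalar and vector fields in $V$. For those fields, $H_{ab}$ is a combination of
\[
\eta_{ab}\phi,\quad p_ap_b\phi,\quad p_{(a}\phi_{b)},\quad\eta_{ab}\,p\cdot\phi,\quad p_ap_b\,p\cdot\phi,
\]
with coefficients polynomial in $p^2$. Each of these vanishes when contracted with $p^ap^b$ for null $p$. The source produced by $F^2T_2$ is thus $O(t)$, and $\mathcal A(F^2T_2)=O(t^2)$. By (\ref{ladder}), $\mathcal A(T_2)$ and $\mathcal A(FT_2)$ are bounded. Negative helicities are treated in the same way, with $E$ in place of $F$.
\end{proof}

Both $S_L$ and $S_\Phi$ have $\nu_0=0$. Neither of them, therefore, produces a long-range force between conserved energy-momentum tensors under any local linear coupling.

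\section{Discussion}

We have found exactly which tensor fields can describe linearized gravity through a real local action. The free graviton requires an admissible type, and need not involve a symmetric tensor at all, as the action (\ref{new}) shows. A graviton that attracts matter, with no accompanying scalar, requires a totally symmetric trace-free tensor of rank at least two. The Lanczos potential meets neither requirement, although it is the divergence of a field that meets the first.

This also answers the question raised in~\cite{cartin} of reaching general relativity from the Lanczos potential, either with polynomials in the Weyl invariants or by the method of Deser~\cite{deser}. Consider any real, local, Poincar\'e-invariant non-linear action whose fields contain no admissible type, and which is smooth at a Poincar\'e-invariant solution. Its quadratic part obeys Proposition~\ref{nogo}. Its perturbations about that solution are therefore not those of general relativity, whatever the interactions may be.

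The known chiral formulations lie outside these hypotheses. The proof uses the Hermiticity of $K$, which fails for the complex action of~\cite{kra-skv}. It also uses a flat background, whereas the real gravitons of~\cite{krasnov} require a cosmological constant. We have not studied self-interactions of $S_\Phi$ or its extension to curved backgrounds. The corresponding classification for higher helicities is also left open.

\end{document}
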